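\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Gradient estimate by a two-point maximum principle]{Gradient estimate for the complex Monge-Amp\`ere equation by a two-point maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $L^p$ and $L^\infty$ gradient estimates of Chen and Cheng for the complex Monge-Amp\`ere equation with continuous right hand side on a compact K\"ahler manifold. They all come from one inequality at the maximum of a function of two points. The equation is never differentiated and no iteration is needed.
\end{abstract}

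\maketitle

\section{Introduction}

Let $(M,\omega_0)$ be a connected compact K\"ahler manifold of complex dimension $n$. Calabi's problem of prescribing the Ricci form of a metric in the class $[\omega_0]$ leads to the equation
\begin{equation}\label{MA}
\omega_\varphi^n=e^F\omega_0^n,\qquad \omega_\varphi=\omega_0+\sqrt{-1}\partial\bar\partial\varphi\ge0,
\end{equation}
where $\int_Me^F\omega_0^n=\int_M\omega_0^n$. Yau \cite{Yau} proved that it has a smooth solution whenever $F$ is smooth. For rougher $F$, the following results form the background of this note.
\begin{enumerate}
\item If $e^F\in L^p$ with $p>1$, then $\varphi$ is H\"older continuous, by Ko\l odziej \cite{Kol}. Hu and Zhou \cite{HZ} recently reached every exponent below $2(p-1)/(np)$.
\item The gradient of $\varphi$ is bounded if $F$ is Lipschitz, by B\l ocki \cite{Bl}, or if $F\in W^{1,p}$ with $p>2n$, by Chen and He \cite{CH}.
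\item If $F\in C^\alpha$, then $\varphi\in C^{2,\alpha}$, by Li, Wang and Zheng \cite{LWZ}.
\end{enumerate}

Chen and Cheng \cite{CC} found gradient estimates which require only continuity of $F$. Let $d$ be the distance of $\omega_0$, and put
\[
\omega(r)=\sup\{|F(x)-F(y)|:\ d(x,y)\le r\}.
\]
Our purpose is to give a simpler proof of their theorem.

\begin{thm}[Chen--Cheng]\label{main}
Let $F$ be bounded and let $\varphi$ be a bounded $\omega_0$-plurisubharmonic solution of \eqref{MA}. The following estimates hold, with constants depending only on $(M,\omega_0)$, a bound for $\|F\|_\infty$, and the quantities indicated.
\begin{itemize}
\item[(i)] If $F$ is continuous and $p<\infty$, then $\|\nabla\varphi\|_{L^p}\le C$, where $C$ depends on $p$ and on the modulus $\omega(r)$.
\item[(ii)] If $n=2$ and $p<\infty$, then $\|\nabla\varphi\|_{L^p}\le C$, where $C$ depends on $p$ but not on $\omega(r)$. In fact $\int_Me^{\eps|\nabla\varphi|^2}\omega_0^2\le C$ for a uniform $\eps>0$.
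\item[(iii)] If $\int_0^1\omega(r)^2\,\frac{dr}{r}\le I<\infty$, then $\|\nabla\varphi\|_{L^\infty}\le C$, where $C$ depends on $I$.
\end{itemize}
\end{thm}

Since a H\"older modulus satisfies the condition in (iii), one obtains:

\begin{cor}
If $F\in C^\alpha$ with $\alpha>0$, then $|\nabla\varphi|$ is bounded in terms of $(M,\omega_0)$, $\alpha$ and $\|F\|_{C^\alpha}$.
\end{cor}

The proof in \cite{CC} starts from a differential inequality for a weighted version of $|\nabla\varphi|^2$ and integrates it against powers of that function. It splits $F$ into a smooth part and a small part at a scale depending on the power, and runs a Moser iteration in which these scales are tracked. We know of no other proof of the full theorem. Its corollary is an ingredient of \cite{LWZ}. Jin, Liu and Zhang \cite{JLZ} obtain the $C^{2,\alpha}$ estimate without it, through an auxiliary parabolic equation, for H\"older continuous $F$. New proofs of the gradient estimate for Hessian type equations appear in \cite{CL,GS}.

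Here is the idea of our proof. For a concave function $h$, we look at a maximum of
\[
\varphi(x)-\varphi(y)-h\big(e^{A\varphi(y)}d(x,y)\big).
\]
We test the second derivatives there with two complex frames, one at $x$ and one at $y$. On the complex line tangent to the geodesic from $y$ to $x$, the frames are matched by the antiholomorphic map $\zeta\mapsto-\lambda\bar\zeta$. The other directions then contribute only lower order terms, and $\lambda=e^{(F(y)-F(x))/2}$ compensates exactly for the difference of the two determinants. The leading term has the good sign as soon as
\[
-\frac{\rho h''(\rho)}{h'(\rho)}\ \ge\ \Big(\frac{\lambda-1}{\lambda+1}\Big)^2=\tanh^2\frac{F(y)-F(x)}4 .
\]
This is the source of the square in (iii). When $n=2$ we take $\lambda=1$ instead. In both cases we get a modulus of continuity for $\varphi$, and one integration by parts converts it into integrability of $\nabla\varphi$. For smooth solutions, the only prior estimate we use is the $C^0$ estimate.

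Doubling the variables with a concave profile is the method of Ishii and Lions \cite{IL}, a counterpart of the reflection coupling of Lindvall and Rogers \cite{LR}. See \cite{AC} for its use on manifolds, and \cite{PW,PP} for uniformly elliptic operators, where the square of the modulus of the coefficients also appears. An exponential weight is used to absorb curvature in \cite{Bl}, and our way of handling it is modelled on Kiselman's minimum principle \cite{Ki}. According to \cite{HZ}, McCleerey announced in November 2026 a proof of the H\"older estimate in (1) by a two-point maximum principle; we have not seen that argument.

Sections 2 and 3 treat smooth solutions. Section 4 removes the smoothness assumption.

\section{The gradient in $L^p$}

In this section we prove (i) and (ii) when $F$ and $\varphi$ are smooth. Unless we say otherwise, constants depend only on $(M,\omega_0)$ and a bound for $\|F\|_\infty$. Lengths, inner products and Hessians refer to the Riemannian metric $\omega_0(\cdot,J\cdot)$. For a real tangent vector $v$ we write
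\begin{equation}\label{levi}
|v|_\varphi^2:=\omega_\varphi(v,Jv)=|v|^2+\tfrac12\big(\nabla^2\varphi(v,v)+\nabla^2\varphi(Jv,Jv)\big).
\end{equation}
Normalize $\min\varphi=0$. By the $C^0$ estimate \cite{Yau}, $\varphi\le B$ for a constant $B$. Let $-K\le0$ be a lower bound for the sectional curvature, and set
\[
\Lambda=e^{\|F\|_\infty},\qquad A=1+K\Lambda^2,\qquad D=1+e^{AB}\operatorname{diam}M .
\]
Call $h\in C[0,D]\cap C^2(0,D)$ a \emph{profile} if $h(0)=0$, $h'>0$, and
\[
\kappa(\rho):=-\rho h''(\rho)/h'(\rho)\quad\text{satisfies}\quad 0\le\kappa\le\kappa_0\ \text{ for some }\kappa_0<1.
\]
Given a profile, define
\[
\Psi(x,y)=\varphi(x)-\varphi(y)-h\big(e^{A\varphi(y)}d(x,y)\big).
\]
Since $h$ is concave and $\rho^{\kappa_0}h'(\rho)$ is nondecreasing, $\Psi\le0$ implies
\begin{equation}\label{goal}
|\varphi(x)-\varphi(y)|\le e^{AB}h(r)\le\frac{e^{AB}}{1-\kappa_0}\,rh'(r),\qquad r=d(x,y)>0.
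\end{equation}
So our task is to rule out a positive maximum. The next lemma contains the whole computation.

\begin{lem}\label{key}
Suppose that $\Psi$ has a positive maximum at $(x,y)$. Put
\[
r=d(x,y),\quad \rho=e^{A\varphi(y)}r,\quad q=\rho h'(\rho),\quad \theta=\frac1{1+Aq},\quad\kappa=\kappa(\rho).
\]
Then $0<q\le B$ and $q/r\ge h'(\rho)$. Moreover, there are $S,T>0$ with $ST^{n-1}\ge\Lambda^{-1}$ such that, for every $0<\lambda\le\Lambda$,
\begin{equation}\label{ineq}
\begin{split}
qT+\frac{qS}{2r^2}&\big[4\lambda-(1-\kappa)(\lambda+\theta)^2\big]\\
&\le nAq+(\lambda^2-1)S+n-n\big(\lambda^2e^{F(x)-F(y)}\big)^{1/n}.
\end{split}
\end{equation}
\end{lem}

\begin{proof}
We have $x\ne y$, $\rho\ge r$, and $q\le h(\rho)<\varphi(x)-\varphi(y)\le B$. This gives the first two claims.

\smallskip
\emph{Step 1: the conditions at the maximum.}
Let $\gamma:[0,1]\to M$ be a minimizing geodesic from $y$ to $x$. Identify the tangent spaces along $\gamma$ by parallel transport, which preserves the metric and $J$, and let $e$ be the unit tangent of $\gamma$. Given vectors $v,w$, let $\ell(\tau)$ be the length of the curve
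\[
t\mapsto\exp_{\gamma(t)}\big(\tau(w+t(v-w))\big),\qquad 0\le t\le1,
\]
which joins $y_\tau=\exp_y(\tau w)$ to $x_\tau=\exp_x(\tau v)$. The first and second variation formulas give
\[
\ell'(0)=\ip{v-w}e,\qquad
\ell''(0)\le\frac{|v-w|^2-\ip{v-w}e^2}{r}+\frac{Kr}2\big(|v|^2+|w|^2\big).
\]
Put $\sigma(\tau)=\log\ell(\tau)+A\varphi(y_\tau)$. Since $\ell(\tau)\ge d(x_\tau,y_\tau)$ with equality at $\tau=0$, the function
\[
\tau\mapsto\varphi(x_\tau)-\varphi(y_\tau)-h\big(e^{\sigma(\tau)}\big)
\]
has a local maximum at $0$. It is $C^2$ near $0$, even if $x$ is in the cut locus of $y$. At $\tau=0$,
\[
h(e^\sigma)'=q\sigma',\qquad h(e^\sigma)''=q\sigma''+q(1-\kappa)(\sigma')^2.
\]
The first derivative test with $v=0$ gives $\nabla\varphi(y)=\theta qe/r$. As $A\theta q=1-\theta$, it follows that $\sigma'(0)=\ip{v-\theta w}e/r$ for all $v,w$. The second derivative test now gives
\begin{equation}\label{hess}
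\nabla^2\varphi_x(v,v)-(1+Aq)\nabla^2\varphi_y(w,w)\le\frac q{r^2}Q(v,w)+\frac{Kq}2\big(|v|^2+|w|^2\big),
\end{equation}
where
\[
Q(v,w)=|v-w|^2-2\ip{v-w}e^2+(1-\kappa)\ip{v-\theta w}e^2 .
\]

\smallskip
\emph{Step 2: the two frames.}
Choose a complex basis $w_1,\dots,w_n$ which is unitary for $\omega_\varphi(y)$ and has $w_1=\sqrt S\,e$ for some $S>0$. Put $T=\sum|w_k|^2$. Let $P$ be the $\omega_0$-orthogonal projection onto $\mathbb Ce=\operatorname{span}(e,Je)$, and define
\[
v_1=\lambda w_1,\qquad v_k=w_k-(1-\theta)Pw_k\quad(k\ge2).
\]
For $k\ge2$ we have $|v_k|\le|w_k|$, so
\begin{equation}\label{lengths}
\sum|v_k|^2\le T+(\lambda^2-1)S\le\Lambda^2T.
\end{equation}
By \eqref{MA}, the Hermitian Gram determinant of $(w_k)$ for $\omega_0$ is $e^{-F(y)}$. Hadamard's inequality therefore gives $ST^{n-1}\ge\prod|w_k|^2\ge\Lambda^{-1}$. The change of basis from $(w_k)$ to $(v_k)$ is triangular with determinant $\lambda$. Hence the Gram determinant of $(v_k)$ for $\omega_\varphi(x)$ is $\lambda^2e^{F(x)-F(y)}$, and the arithmetic-geometric mean inequality gives, at $x$,
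\begin{equation}\label{amgm}
\sum|v_k|_\varphi^2\ge n\big(\lambda^2e^{F(x)-F(y)}\big)^{1/n}.
\end{equation}

\smallskip
\emph{Step 3: summation.}
We apply \eqref{hess} to the $2n$ pairs
\[
(-v_1,w_1),\quad(Jv_1,Jw_1),\qquad\text{and}\qquad(v_k,w_k),\quad(Jv_k,Jw_k)\quad(k\ge2).
\]
The sign in the first pair is the reflection; it does not affect the left side of \eqref{hess}. For $k\ge2$, the vector $v_k-\theta w_k$ is orthogonal to $\mathbb Ce$, while $\xi=v_k-w_k$ lies in $\mathbb Ce$. Thus
\[
Q(v_k,w_k)+Q(Jv_k,Jw_k)=2|\xi|^2-2\ip\xi e^2-2\ip{J\xi}e^2=0 .
\]
For $k=1$,
\begin{align*}
Q(-v_1,w_1)+Q(Jv_1,Jw_1)&=S\big[-(\lambda+1)^2+(1-\kappa)(\lambda+\theta)^2+(\lambda-1)^2\big]\\
&=-S\big[4\lambda-(1-\kappa)(\lambda+\theta)^2\big].
\end{align*}
Add the $2n$ inequalities and divide by $2$. By \eqref{levi} and \eqref{lengths},
\begin{align*}
\sum\big(|v_k|^2_\varphi-|v_k|^2\big)&-(1+Aq)(n-T)\\
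&\le-\frac{qS}{2r^2}\big[4\lambda-(1-\kappa)(\lambda+\theta)^2\big]+K\Lambda^2qT .
\end{align*}
Inserting \eqref{lengths}, \eqref{amgm} and $K\Lambda^2=A-1$ yields \eqref{ineq}.
\end{proof}

To pass from a modulus of continuity to the gradient, we use an interpolation argument of a standard kind.

\begin{lem}\label{level}
Let $0<r\le1$ and $m\ge r$. If $|\varphi(x)-\varphi(y)|\le m$ whenever $d(x,y)\le r$, then
\[
\operatorname{Vol}\{|\nabla\varphi|>Cm/r\}\le Cm .
\]
\end{lem}

\begin{proof}
Cover $M$ by finitely many holomorphic coordinate balls $B_1$ such that, near $\overline{B_3}$, we have $d(x,y)\le|x-y|$ and $\omega_0=\sqrt{-1}\partial\bar\partial\psi$ with $\psi$ smooth. We work in one such chart, with Euclidean derivatives. The function $u=\psi+\varphi$ is subharmonic and $|u|\le C$. Let $u_r$ be its radial mollification at scale $r$, and put $f=u_r-u$. On $B_2$,
\[
\Delta u_r\ge0,\qquad|\nabla u_r|\le Cm/r,\qquad0\le f\le C\min(m,1).
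\]
Consequently
\[
|\nabla f|^2=\tfrac12\Delta(f^2)-f\Delta u_r+f\Delta u\le\Delta\big(\tfrac12f^2+Cmu\big).
\]
Integrating against a fixed cutoff $0\le\eta\in C_c^\infty(B_2)$ with $\eta=1$ on $B_1$, we get
\[
\int_{B_1}|\nabla f|^2\le\int_{B_2}\big(\tfrac12f^2+Cmu\big)\Delta\eta\le Cm.
\]
So $|\nabla f|\le1$ on $B_1$ outside a set of measure $Cm$. Off this set, $\varphi=u_r-f-\psi$ has gradient at most $Cm/r$.
\end{proof}

\subsection{The case $n=2$}
Here a bound for $F$ is enough to make $\varphi$ almost Lipschitz.

\begin{prop}\label{two}
If $n=2$ and $0<r=d(x,y)\le1$, then
\[
|\varphi(x)-\varphi(y)|\le Cr\sqrt{\log(e/r)}.
\]
\end{prop}

\begin{proof}
Take the profile with $h'(\rho)=L\sqrt{1+\log(D/\rho)}$. It has $\kappa\le\frac12$ and $2\kappa(h')^2=L^2$. Suppose that $\Psi$ has a positive maximum. With $\lambda=1$, the bracket in \eqref{ineq} is at least $4\kappa$. Since $ST\ge\Lambda^{-1}$ and $q/r\ge h'(\rho)$,
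\[
2AB+2\ \ge\ qT+\frac{2\kappa qS}{r^2}\ \ge\ 2\,\frac qr\sqrt{2\kappa ST}\ \ge\ \frac{2L}{\sqrt\Lambda}.
\]
This is false for $L=(AB+2)\sqrt\Lambda$. For this $L$ we have $\Psi\le0$, and \eqref{goal} applies.
\end{proof}

Now use Lemma \ref{level} with $r=e^{1-t^2}$ and $m=Crt$, for $t\ge1$. It gives
\[
\operatorname{Vol}\{|\nabla\varphi|>Ct\}\le Cte^{-t^2}.
\]
Hence $\int_Me^{\eps|\nabla\varphi|^2}\omega_0^2\le C$ for a uniform $\eps>0$, which proves (ii).

\subsection{Arbitrary dimension}
We now use $\lambda$ to cancel the last two terms of \eqref{ineq}.

\begin{prop}\label{general}
In any dimension, if $0<r=d(x,y)\le1$, then
\begin{equation}\label{modulus}
|\varphi(x)-\varphi(y)|\le Cr\exp\Big(\frac1{16}\int_r^1\frac{\omega(t)^2}{t}\,dt\Big).
\end{equation}
\end{prop}

\begin{proof}
Because $M$ is a geodesic space, $\omega(t)$ is subadditive and therefore continuous. Take the profile with
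\[
h'(\rho)=L\exp\Big(\int_\rho^D\frac{\kappa(t)}t\,dt\Big),\qquad
\kappa(t)=\tanh^2\frac{\omega(t)}4\le\kappa_0:=\tanh^2\frac{\|F\|_\infty}2.
\]
Here $L\le h'(\rho)\le L(D/\rho)^{\kappa_0}$, so $h'$ is integrable at $0$.

Suppose that $\Psi$ has a positive maximum at $(x,y)$, and choose $\lambda=e^{(F(y)-F(x))/2}\le\Lambda$ in Lemma \ref{key}. Since $|F(y)-F(x)|\le\omega(\rho)$,
\[
\frac{4\lambda}{(\lambda+1)^2}=1-\tanh^2\frac{F(y)-F(x)}4\ge1-\kappa.
\]
The bracket in \eqref{ineq} is therefore at least
\[
(1-\kappa)\big[(\lambda+1)^2-(\lambda+\theta)^2\big]\ge(1-\kappa_0)(1-\theta)\ge2cq,\qquad c:=\frac{1-\kappa_0}{2(1+AB)}.
\]
As $q/r\ge L$, inequality \eqref{ineq} reduces to
\[
qT+(cL^2-\Lambda^2)S\le nAq .
\]
Fix $L$ so that $cL^2-\Lambda^2>B\Lambda(nA)^n$. Then both terms on the left are positive. The first gives $T\le nA$, and hence $S\ge\Lambda^{-1}(nA)^{1-n}$. But then the second exceeds $nAB\ge nAq$, a contradiction.

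Thus $\Psi\le0$. Estimate \eqref{modulus} follows from \eqref{goal}, using $\kappa(t)\le\omega(t)^2/16$ for $t\le1$ and $\kappa(t)\le1$ for $1\le t\le D$.
\end{proof}

To prove (i), we may assume $p\ge1$. Put $\alpha=(p+1)/(p+2)$ and choose $0<\delta\le1$ with $\omega(\delta)^2\le16(1-\alpha)$. Splitting the integral in \eqref{modulus} at $\delta$ gives $|\varphi(x)-\varphi(y)|\le Cr^\alpha$, where $C$ now depends also on $\delta$. Lemma \ref{level} with $r=t^{-(p+2)}$ and $m=Cr^\alpha$ gives
\[
\operatorname{Vol}\{|\nabla\varphi|>Ct\}\le Ct^{-(p+1)}\qquad(t\ge1).
\]
This bounds $\|\nabla\varphi\|_{L^p}$ and proves (i).

\section{The gradient in $L^\infty$}

Part (iii) requires no further computation. If $\int_0^1\omega(t)^2\,\frac{dt}t\le I$, divide \eqref{modulus} by $r$ and let $y\to x$. We obtain
\[
\|\nabla\varphi\|_{L^\infty}\le Ce^{I/16},
\]
where $C$ depends only on $(M,\omega_0)$ and a bound for $\|F\|_\infty$. This completes the proof of Theorem \ref{main} for smooth solutions, which is the a priori estimate proved in \cite{CC}.

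\section{Weak solutions}

Finally, let $F$ and $\varphi$ be as in Theorem \ref{main}, with \eqref{MA} understood in the sense of Bedford and Taylor. Mollify $F$ in finitely many charts with a fixed partition of unity, and add constants tending to $0$ to restore the volume condition. This gives smooth $F_j$ with $\|F_j\|_\infty\le C$ and $F_j\to F$ almost everywhere. When $F$ is continuous, the modulus of $F_j$ is at most $C(\omega(r)+r)$, because $\omega$ is subadditive.

Let $\varphi_j$ be Yau's smooth solution for $F_j$, with $\min\varphi_j=0$. The estimates above hold for $\varphi_j$ uniformly in $j$, and Propositions \ref{two} and \ref{general} show that these functions are equicontinuous. So a subsequence converges uniformly. The Monge-Amp\`ere operator is weakly continuous under uniform convergence of continuous plurisubharmonic functions \cite{BT}, so the limit solves \eqref{MA}. Two bounded solutions of \eqref{MA} differ by a constant \cite{Bl2}, so the limit is $\varphi$ up to a constant. All the gradient bounds pass to $\varphi$ by weak lower semicontinuity. \qed

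\begin{thebibliography}{99}

\bibitem{AC} B. Andrews and J. Clutterbuck, \emph{Sharp modulus of continuity for parabolic equations on manifolds and lower bounds for the first eigenvalue}, Anal. PDE \textbf{6} (2013), 1013--1024.

\bibitem{BT} E. Bedford and B. A. Taylor, \emph{The Dirichlet problem for a complex Monge-Amp\`ere equation}, Invent. Math. \textbf{37} (1976), 1--44.

\bibitem{Bl2} Z. B\l ocki, \emph{Uniqueness and stability for the complex Monge-Amp\`ere equation on compact K\"ahler manifolds}, Indiana Univ. Math. J. \textbf{52} (2003), 1697--1701.

\bibitem{Bl} Z. B\l ocki, \emph{A gradient estimate in the Calabi-Yau theorem}, Math. Ann. \textbf{344} (2009), 317--327.

\bibitem{CC} X. Chen and J. Cheng, \emph{Gradient estimate for complex Monge-Ampere equation with continuous right hand side}, arXiv:2201.13330.

\bibitem{CH} X. Chen and W. He, \emph{The complex Monge-Amp\`ere equation on compact K\"ahler manifolds}, Math. Ann. \textbf{354} (2012), 1583--1600.

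\bibitem{CL} J. Chu and Y. Liu, \emph{Alternative proof of the gradient estimate for complex Hessian equations}, arXiv:2609.33091.

\bibitem{GS} B. Guo and J. Song, \emph{Stability and gradient estimates for fully nonlinear elliptic equations on Hermitian manifolds}, arXiv:2609.39726.

\bibitem{HZ} Y. Hu and B. Zhou, \emph{H\"older estimates for complex Monge-Amp\`ere equations with $L^p$ densities on K\"ahler manifolds}, arXiv:2612.17031.

\bibitem{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations \textbf{83} (1990), 26--78.

\bibitem{JLZ} X. Jin, J. Liu and X. Zhang, \emph{Global $C^{2,\alpha}$ estimates for complex $k$-Hessian equations on compact Hermitian manifolds}, arXiv:2612.15060.

\bibitem{Ki} C. O. Kiselman, \emph{The partial Legendre transformation for plurisubharmonic functions}, Invent. Math. \textbf{49} (1978), 137--148.

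\bibitem{Kol} S. Ko\l odziej, \emph{H\"older continuity of solutions to the complex Monge-Amp\`ere equation with the right-hand side in $L^p$: the case of compact K\"ahler manifolds}, Math. Ann. \textbf{342} (2008), 379--386.

\bibitem{LWZ} H. Li, B. Wang and K. Zheng, \emph{Global $C^{2,\alpha}$ estimate for complex Monge-Amp\`ere equations on compact K\"ahler manifolds}, arXiv:2610.14870.

\bibitem{LR} T. Lindvall and L. C. G. Rogers, \emph{Coupling of multidimensional diffusions by reflection}, Ann. Probab. \textbf{14} (1986), 860--872.

\bibitem{PP} A. Porretta and E. Priola, \emph{Global Lipschitz regularizing effects for linear and nonlinear parabolic equations}, J. Math. Pures Appl. \textbf{100} (2013), 633--686.

\bibitem{PW} E. Priola and F.-Y. Wang, \emph{Gradient estimates for diffusion semigroups with singular coefficients}, J. Funct. Anal. \textbf{236} (2006), 244--264.

\bibitem{Yau} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. \textbf{31} (1978), 339--411.

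\end{thebibliography}

\end{document}
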